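# A short proof of the linear Turán theorem for the 3-graph $P_5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Wu and Zhang proved that a linear 3-graph on $n$ vertices with no linear path of five edges has at most $15n/11$ edges, with equality exactly for disjoint unions of one 11-vertex system $G_0$. We give a short self-contained proof, including the equality case. It also shows that the bound drops to $4n/3$ when the 3-graph contains no copy of $G_0$.

## 1. Introduction

A *system* is a linear 3-graph: a finite set of vertices and a family of triples, called edges, any two of which share at most one vertex. We write $n$ and $m$ for the numbers of vertices and edges, and $xyz$ for the edge $\{x,y,z\}$. The path $P_k$ consists of edges $e_1,\dots,e_k$, two of which meet exactly when they are consecutive. We call $P_2$ a *cherry*.

Gyárfás, Ruszinkó and Sárközy [2] proved that a $P_k$-free system has at most $1.5kn$ edges, and obtained the sharp bound $4n/3$ for $P_4$. Adak and Verma [1] extended the latter result to every uniformity. Győri and Salia [3] treated Berge paths and raised the problem for $P_k$ with $k\ge5$. Tang, Wu and Zhang [4] solved the case $k=5$.

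To describe their extremal system $G_0$, partition the edges of $K_6$ into five perfect matchings, called *factors*. Add one new vertex for each factor, and extend each edge of $K_6$ by the vertex of its factor. The result has 11 vertices and 15 edges.

**Theorem 1** (Tang, Wu and Zhang [4])**.** *Every $P_5$-free system satisfies $m\le 15n/11$. Equality holds if and only if the system is a disjoint union of copies of $G_0$.*

We give a simpler proof, which yields the following stronger statement.

**Theorem 2.** *Let $G$ be a $P_5$-free system, and let $t$ be the largest number of vertex-disjoint copies of $G_0$ in $G$. Then $3m\le 4n+t$.*

In particular, $m\le 4n/3$ if $G$ contains no $G_0$. This is attained by disjoint copies of the affine plane of order 3, which has 9 vertices and 12 edges.

**What is new.** To my knowledge, the only previous proof of Theorem 1 is that of [4]. It establishes 2-connectivity and then excludes, one at a time, twelve configurations that might be disjoint from a cherry. It continues with a case analysis of coloured link graphs and a further enumeration for uniqueness. We replace these steps as follows.

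- One extremal choice, of two disjoint connected subsystems with the most edges, replaces the connectivity argument and the twelve configurations.
- A degree count over non-adjacent pairs then gives $n=11$.
- On 11 vertices, we show that at most one edge is disjoint from any two given edges. This gives the bound $15=5+\binom52$, and one more count identifies $G_0$.

**What is borrowed.** From [4] we keep the deletion of sparse vertex sets and the intermediate goal of excluding two disjoint cherries. The use of blocking pairs ("center pairs" there) to count connecting edges also comes from [4], as does the first degree bound in Step 5. Lemma 3 is a weak form of [4, Lemma 3.6]; in the line graph, it is a standard observation about graphs with no induced five-vertex path. Everything we use is proved below.

## 2. Reduction to two propositions

We first check two facts about $G_0$.

*It does not depend on the choice of factors.* Two factors form a hexagon, whose complement is a triangular prism. Each remaining factor has one edge in each triangle of the prism. It therefore has exactly one edge between the triangles, and that edge determines it.

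*It is $P_5$-free.* A $P_5$ would cover all 11 vertices, so it would come from a Hamilton path of $K_6$ using all five factors. The first two edges of this path lie in a triple $T$, and the last two lie in the complement of $T$. A factor has an edge in $T$ if and only if it has one in the complement. So these four edges use at most three factors, a contradiction.

Call a nonempty connected $P_5$-free system *dense* if
$$\text{every nonempty vertex set } X \text{ meets more than } \tfrac43|X| \text{ edges.}\tag{D}$$
A dense system has minimum degree at least 2 and satisfies $3m>4n$. Hence it has a vertex of degree at least 5, so $n\ge 11$ and $m\ge15$.

**Proposition A.** *A $P_5$-free system with $n=11$ and $m\ge15$ is isomorphic to $G_0$.*

**Proposition B.** *There is no dense system with $n\ge12$.*

*Proof of Theorems 1 and 2.* We prove Theorem 2 by induction on $n$, the case $n=0$ being trivial. If a nonempty set $X$ meets at most $\frac43|X|$ edges, delete $X$ and those edges, and apply induction. Otherwise every component is dense, and is a copy of $G_0$ by the propositions. Then $3m=45t=4n+t$.

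Since $t\le n/11$, we obtain $m\le 15n/11$. Equality forces $t=n/11$, and then the $t$ copies of $G_0$ account for all vertices and edges. Conversely, disjoint unions of copies of $G_0$ are $P_5$-free and attain equality. ∎

## 3. Bridges and blocking pairs

By linearity, every degree is at most $(n-1)/2$. Also,
$$\text{any set of two vertices meets at most } n-2 \text{ edges.}\tag{1}$$
Indeed, two adjacent vertices share an edge, while two non-adjacent vertices each have degree at most $(n-2)/2$.

A *cluster* is a connected set $A$ of at least two edges. We write $|A|$ for its number of edges and $V(A)$ for its vertex set. It is a *star* if its edges have a common vertex, the *centre*; the other vertices of a star are its *leaves*. A cluster with two edges is a cherry, and hence a star. A *triangle* consists of three pairwise meeting edges with no common vertex.

A *blocking pair* of $A$ is a pair of vertices of $V(A)$ such that every edge of $A$ contains exactly one of them. Let $p(A)$ be the number of blocking pairs. By linearity, each lies in at most one edge of the system. A cherry has four blocking pairs, and all its other pairs lie in its own two edges. Thus
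$$\text{at most six edges contain two or more vertices of a given cherry.}\tag{2}$$

A *split* is a pair $(A,B)$ of vertex-disjoint clusters. A *bridge* of the split is an edge meeting both $V(A)$ and $V(B)$.

**Lemma 3.** *In a $P_5$-free system, every bridge of a split contains a centre or a blocking pair of one of the two clusters.*

*Proof.* Suppose a bridge $s$ misses an edge of $A$ and an edge of $B$. Since $A$ is connected, it has intersecting edges $a_1,a_2$ such that $s$ meets $a_1$ but not $a_2$. Choose $b_1,b_2\in B$ in the same way. Then $a_2,a_1,s,b_1,b_2$ is a $P_5$.

So $s$ meets every edge of one cluster, say $A$. The set $s\cap V(A)$ has one or two vertices, and is accordingly a centre or a blocking pair. ∎

**Lemma 4.** *Let $B$ be a cluster with $w$ vertices.*

*(a) We have $p(B)\le4$, and $p(B)=0$ if $B$ is a star with at least three edges.*

*(b) If $B$ is not a star and $p(B)\ge1$, then $|B|+p(B)\le 4w/3$.*

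*(c) If $w\ge7$ and $p(B)\ge2$, then $|B|+p(B)\le (w+7)/2$.*

*Proof.* (a) A blocking pair of a star consists of two leaves, which settles the case of stars. Any other cluster contains a $P_3$ (if it has two disjoint edges) or a triangle (if it does not). A blocking pair consists of a vertex common to two of these three edges and a vertex lying only in the third. There are four such pairs in a $P_3$ and three in a triangle.

(b) Here $w\ge6$, and $|B|\le w-2$ by (1). So $|B|+p(B)\le w+2\le 4w/3$.

(c) Suppose two blocking pairs $\{y,z\}$ and $\{y,z'\}$ overlap. The edges of $B$ through $y$ avoid $z$ and $z'$, and any other edge of $B$ contains both. Thus $|B|\le (w-3)/2+1$, and (a) gives the bound.

Otherwise the blocking pairs are pairwise disjoint. They all meet any given edge of $B$, so $p(B)\le3$. Every edge of $B$ meets two fixed disjoint pairs, so $|B|\le4$. The sum is at most $7\le(w+7)/2$. ∎

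## 4. Eleven vertices: proof of Proposition A

Let $G$ be $P_5$-free with $n=11$ and $m\ge15$.

**Lemma 5.** *For any two distinct edges of $G$, at most one edge is disjoint from both.*

*Proof.* Suppose that $a_1,a_2,e,f$ are distinct edges and that $a_1\cup a_2$ is disjoint from $e\cup f$. As $n=11$, one of the two pairs is a cherry, say $a_1=axx'$ and $a_2=ayy'$.

Suppose $e,f$ also form a cherry. By (2), at most 12 edges have two or more vertices in one of the cherries. Any other edge is a bridge through the eleventh vertex, and by Lemma 3 it contains one of the two centres. Hence $m\le14$, a contradiction.

So $e$ and $f$ are disjoint, and the four edges cover all vertices. There are at least 11 other edges. Each is either a *rung*, with one vertex in each of $a_1\cup a_2$, $e$ and $f$, or a *chord*, with two leaves and one vertex of $e\cup f$. There are at most nine rungs, so a chord exists. Call $x,x'$ *partners*, and likewise $y,y'$. We claim:

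> If a chord contains a leaf and a vertex $c\in e\cup f$, then every rung through the partner of that leaf contains $c$.

By symmetry, take the chord to be $xyc$ with $c\in e$. A rung $g$ through $x'$ avoiding $c$ would give the path $a_2,\ xyc,\ e,\ g,\ f$. This proves the claim.

A leaf in a chord lies in at most two rungs, by linearity, and its partner lies in at most one, by the claim. Since a chord exists, every leaf lies in at most two rungs. The centre $a$ lies in at most three. If the chords cover $j$ leaves, the number of rungs is therefore at most
$$3+j+2(4-j)=11-j.$$
So there are at least $j$ chords. Their leaf pairs form a subgraph of the 4-cycle $x,y,x',y'$ with $j>0$ vertices and at least $j$ edges, which must be the whole cycle. Thus there are four chords and seven rungs: one rung through each leaf and three through $a$.

Let $c_1,\dots,c_4$ be the third vertices of the chords, in cyclic order. Consecutive ones are distinct by linearity. By the claim, the four pairs $\{c_i,c_{i+1}\}$, with indices modulo 4, lie in the four different rungs through the leaves. Hence the $c_i$ are all distinct, and we may assume $c_1,c_3\in e$ and $c_2,c_4\in f$. The three rungs through $a$ cover $e$. The two that contain $c_1$ and $c_3$ must avoid $c_2$ and $c_4$, so both contain the third vertex of $f$. This contradicts linearity. ∎

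*Proof of Proposition A.* Since $3m>44$, the maximum degree is 5. Let $v$ be any vertex of degree 5. Its five edges cover all vertices, so each edge avoiding $v$ misses exactly two of them. By Lemma 5, different edges miss different pairs. Hence
$$m\le 5+\binom52=15.$$
So $m=15$ and each pair is missed exactly once. Consequently, every edge through $v$ is disjoint from exactly four edges.

An edge whose vertices have degree sum $\sigma$ is disjoint from $14-(\sigma-3)=17-\sigma$ edges. If it has no vertex of degree 5, this number is at least five. So every edge is disjoint from at least four edges.

Suppose an edge $e$ is disjoint from five edges. Each of the five is disjoint from three edges other than $e$, and by Lemma 5 the resulting 15 edges are distinct. But there are only 14 edges other than $e$. Hence $\sigma=13$ for every edge, and its degrees are $(5,5,3)$ or $(5,4,4)$.

Let $k$ be the number of vertices of degree 5. Each of them is adjacent to all other vertices. Counting them along the edges through a vertex of degree 3 gives $k=6$, and counting them through a vertex of degree 4 gives $k=4$. So degrees 3 and 4 do not both occur. Four vertices of degree 5 and seven of degree 4 would give degree sum $48\ne45$.

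Thus there are six vertices of degree 5 and five of degree 3, and every edge contains exactly two of the six. The vertices of degree 3 define five edge-disjoint perfect matchings on those six vertices. Therefore $G\cong G_0$. ∎

## 5. More than eleven vertices: proof of Proposition B

Suppose $G$ is dense and $n\ge12$. Steps 1–4 show that $G$ has no split. Step 5 then gives a contradiction by counting degrees.

### Step 1. In any split $(A,B)$, if $B$ is not a star, then $A$ is a cherry

Suppose $|A|\ge3$. Enlarge the two clusters, keeping them vertex-disjoint, for as long as possible. Then every edge outside $A\cup B$ that meets $V(A)\cup V(B)$ is a bridge. A bridge exists because $G$ is connected.

Suppose $A$ is now a star, with $k\ge3$ edges. A bridge through a leaf of $A$ avoids the centre, so by Lemmas 3 and 4(a) it contains a blocking pair of $B$. The $2k$ leaves therefore meet at most $k+4\le\frac43\cdot2k$ edges, contrary to (D).

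If neither cluster is a star, every bridge contains a blocking pair. Let $X$ be the union of the vertex sets of those clusters (one or both) that have a blocking pair. Every edge meeting $X$ belongs to one of those clusters or contains one of their blocking pairs. By Lemma 4(b), $X$ meets at most $\frac43|X|$ edges, again contrary to (D). This proves Step 1.

For Steps 2–4, suppose that a split exists, and **choose $(A,B)$ with $|A|+|B|$ maximum**. As above, a bridge exists, and every edge outside $A\cup B$ that meets $V(A)\cup V(B)$ is a bridge. Let $Z$ be the set of vertices outside $V(A)\cup V(B)$. By Lemma 3, every bridge meeting $Z$ contains a centre of $A$ or $B$.

### Step 2. At most $|Z|/3$ edges lie inside $Z$

Otherwise $Z$ contains a cherry $C$. Every bridge $s$ of $(A,B)$ meets $V(C)$, since otherwise $(A\cup B\cup\{s\},\,C)$ is a larger split. So every bridge has exactly one vertex in each of $V(A)$, $V(B)$ and $V(C)$. By Lemma 3, one of $A,B$ is a star, say $A$.

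Each leaf of $A$ has degree at least 2, so it lies in a bridge. Lemma 3, applied to $(A,B)$ and to $(A,C)$, shows that this bridge contains the centres of both $B$ and $C$. Two different leaves thus give two edges sharing two vertices, a contradiction.

### Step 3. Both $A$ and $B$ are stars

Suppose $B$ is not a star. By Step 1, $A$ is a cherry; let $a$ be its centre. Every bridge meeting $Z$ contains $a$, so each vertex of $Z$ lies in at most one bridge. By Step 2, $Z$ meets at most $\frac43|Z|$ edges. So $Z$ is empty, and $B$ has $w=n-5\ge7$ vertices. We claim that
$$|B|+p(B)\le (w+7)/2.\tag{3}$$

By Lemma 4(c), we may assume $p(B)\le1$. By (D), the four leaves of $A$ meet at least six edges, and hence at least four bridges. These bridges avoid $a$, so at least three of them contain a blocking pair of $A$. Two of the three share a leaf, so their third vertices $c,c'\in V(B)$ are distinct.

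Adding either of these two bridges to $A$ gives a triangle. By Step 1, every cluster in $B$ that avoids $c$, or that avoids $c'$, is therefore a cherry. So the edges of $B$ avoiding $c$ form vertex-disjoint single edges and cherries, and there are at most $(w-1)/2$ of them. At most two edges of $B$ contain $c$ but not $c'$, and at most one contains both. Hence $|B|\le(w-1)/2+3$, which proves (3).

Every edge of $G$ contains $a$, belongs to $B$, or contains a blocking pair of $A$ or $B$. By (3),
$$m\le\frac{n-1}{2}+4+\frac{w+7}{2}=n+\frac92 .$$
Thus $m\le n+4\le 4n/3$, a contradiction.

### Step 4. The case of two stars is also impossible

Let $a$ and $b$ be the centres of $A$ and $B$. Let $R$ be the set of edges that meet $V(A)\cup V(B)$ but avoid both centres. These edges are bridges, so by Lemma 3,
$$\text{each edge of } R \text{ contains a blocking pair and consists of three leaves.}\tag{4}$$
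Using (1), Step 2 and $|Z|\le n-10$, we get
$$|R|>\frac{4n}{3}-(n-2)-\frac{n-10}{3}>4 .$$
By Lemma 4(a), both stars must have blocking pairs, so both are cherries. Hence $n=10+|Z|$.

By (2), at most 12 edges avoid $Z$. The number of bridges meeting $Z$ therefore exceeds
$$\frac43(10+|Z|)-12-\frac{|Z|}{3}=|Z|+\frac43 .$$
Each of them contains $a$ or $b$, so a vertex of $Z$ lies in at most two. Hence there are distinct $z,z'\in Z$ that each lie in two bridges, one containing $a$ but not $b$, and one containing $b$ but not $a$. Choose bridges $ayz$ and $bxz'$, where $x$ is a leaf of $A$ and $y$ is a leaf of $B$.

In $A$, replace the edge through $x$ by $ayz$. In $B$, replace the edge through $y$ by $bxz'$. This gives another maximum split, consisting of two cherries with centres $a$ and $b$. It retains exactly six of the eight old leaves.

An edge of $R$ consists of three old leaves, so it meets the new cherries and avoids their centres. By (4), applied to the new split, it also consists of three new leaves. All edges of $R$ therefore lie within the six common leaves. But a system on six vertices has maximum degree at most 2, and hence at most four edges. This contradicts $|R|>4$.

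Thus $G$ has no split. In particular, **$G$ has no two vertex-disjoint cherries.**

### Step 5. Counting degrees

Let $s_1,\dots,s_5$ be five edges through a vertex $v$. Any two of them form a cherry, so
$$\text{every cherry avoiding } v \text{ meets at least four of } s_1,\dots,s_5.\tag{5}$$
Let $u$ be a vertex in none of the $s_i$. If two edges contain $u$ and avoid $v$, then by (5) their other four vertices lie in four different $s_i$. Three such edges would require six different $s_i$. So at most two edges contain $u$ and avoid $v$.

If $v$ has degree at least 6, we can choose the $s_i$ to avoid any given $u\ne v$. All other degrees are then at most 3, and $3m\le\frac{n-1}{2}+3(n-1)<4n$, a contradiction.

So the maximum degree is 5, and every non-neighbour of a vertex of degree 5 has degree 2. It follows that *any two non-adjacent vertices have degree sum at most 8*.

Fix $v$ of degree 5. Since $n\ge12$, it has a non-neighbour $u$. By the argument above, we can write the two edges through $u$ as $ux_1x_2$ and $ux_3x_4$, where $s_i=vx_iy_i$.

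An edge containing $x_1$ and $y_2$ would avoid $v$. Together with $ux_1x_2$, it would form a cherry meeting at most three of the $s_i$, contrary to (5). By symmetry, each of the four pairs
$$\{x_1,y_2\},\qquad \{x_2,y_1\},\qquad \{x_3,y_4\},\qquad \{x_4,y_3\}$$
is non-adjacent. Summing degrees over these pairs, the three vertices of $s_5$, and the $n-11$ non-neighbours of $v$ gives
$$4n<3m\le 4\cdot8+3\cdot5+2(n-11)=2n+25 .$$
This forces $n=12$ and $3m=49$, which is impossible. This proves Proposition B, and with it Theorems 1 and 2. ∎
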